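\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,array,longtable}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sb}{\bar S}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\newcolumntype{L}{>{$}l<{$}}

\begin{document}

\title{Picard lattices of weighted K3 surfaces from their weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the topology of the affine cone, we give a short proof of Belcastro's determination of the Picard lattices of Reid's 95 families of K3 hypersurfaces. One argument produces a basis of the Picard lattice for all the families, and one formula expresses its discriminant form in terms of the weights. As an application we recover the mirror lattices and mirror families, with a few corrections.
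\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given weights $q_0,\dots,q_3$, any three of which have no common factor, a polynomial $f$ of degree $s=\sum q_i$ defines a surface $\Sb$ in $\PP=\PP(q_0,q_1,q_2,q_3)$. This surface is the quotient by $\C^*$ of the punctured cone
$$C=\{x\in\C^4\setminus\{0\}: f(x)=0\},$$
and $f$ is called \emph{quasi-smooth} if $df$ vanishes nowhere on $C$. Reid's list consists of 95 weight vectors for which the general $f$ is quasi-smooth and the minimal resolution $S$ of $\Sb$ is a K3 surface; see \cite[\S13]{fletcher}. We number the families as in \cite{yonemura}. Throughout, $f$ is quasi-smooth and contains every pure power $x_i^m$ of degree $s$. The word \emph{generic} means that $f$ also avoids a countable union of proper subvarieties.

The group $\Pic(S)$ is a primitive sublattice of the even unimodular lattice $H^2(S,\Z)$ of signature $(3,19)$. We write $\rho$ for its rank. Belcastro \cite{belcastro} determined $\Pic(S)$ for the generic member of each family, and used the answer to look for mirror pairs in the sense of Dolgachev \cite{dolgk3}. Her proof starts from a computer-generated graph of curves for each family and searches it for elliptic fibrations. The hard step is to find the index in $\Pic(S)$ of the lattice so obtained. Depending on the family, this takes Mordell--Weil groups, an enumeration of overlattices, or a comparison with the Jacobian fibration through moduli of sheaves; the individual calculations are in her thesis. Later, Rohsiepe \cite{rohsiepe} treated the lattices of all toric K3 hypersurfaces by computer. Kobayashi and Mase \cite{km} explained the coincidences in Belcastro's table by monomial maps, and Mase \cite{mase} studied the lattices having the ranks and discriminants that occur there. Both of these papers take the table as given.

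Our method is to show in advance that there is no index to find. Let $M\subset\Pic(S)$ be spanned by the exceptional curves and one class extending $\mathcal O(1)$. The usual Noether--Lefschetz argument shows that $M$ has rank $\rho$ (Section \ref{sec:Q}). Since $C$ is simply connected, $M$ is the kernel of a map from $H^2(S,\Z)$ to a torsion-free group, and so $M=\Pic(S)$ (Section \ref{sec:Z}). This gives a Gram matrix for all 95 lattices with no division into cases. To match the Gram matrices with the names used in \cite{belcastro}, we derive a formula for the discriminant form (Section \ref{sec:form}).

Beyond textbook material we quote three general theorems: the Griffiths--Steenbrink description of cohomology by residues, Milnor's connectivity theorem for links, and Nikulin's uniqueness theorem for indefinite lattices. The last is recalled in Section \ref{sec:latt}. The paper closes with the table and its application to mirror symmetry (Section \ref{sec:table}). Each line can be checked by hand from the data printed in it. All 95 Picard lattices agree with \cite{belcastro}, but a few mirror entries change; in particular, families 19 and 69 are mirror to each other.

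\section{Background on Lattices}\label{sec:latt}

Root lattices are negative definite, $U$ is the hyperbolic plane, and $L(\lambda)$ is $L$ with its form multiplied by $\lambda$. We write $\Z_p$ for the $p$-adic integers. A general reference is \cite{nikulin}.

\subsection{Recognizing a lattice}\label{sec:rec}

\begin{defn}
The \emph{discriminant form} $\beta_L$ of a lattice $L$ is the $\Q/\Z$-valued \emph{bilinear} form induced on $L^*/L$.
\end{defn}

The form $\beta_L$ is the orthogonal sum of its $p$-parts, and the $p$-part depends only on $L\otimes\Z_p$. Let $[a/n]$ be the form on $\Z/n$ whose generator has square $a/n$. Let $\ub$ and $\vb$ be the forms on $(\Z/2)^2$ and $(\Z/4)^2$ with matrices
$\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\frac14\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Note that $-\vb\cong\vb$. Orthogonal sums of forms are written as products. Two elementary rules suffice to compare the forms we shall meet.
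\begin{itemize}
\item In $[a/n]$ we may multiply $a$ by the square of a unit. If $n=p^km$ with $p\nmid m$, the $p$-part of $[a/n]$ is $[am/p^k]$.
\item For odd $p$, a nondegenerate form on $(\Z/p)^\ell$ is classified by its determinant modulo squares. On $(\Z/2)^\ell$ it is $\ub^{\ell/2}$ if every element has square $0$, and $[1/2]^\ell$ otherwise.
\end{itemize}
The standard lattices have the following forms.
$$\begin{array}{c|c|c|c|c|c|c|c|c|c}
U,\,E_8&\la{\pm n}&A_{n-1}&D_n,\ n\text{ odd}&D_4,\,D_8&D_6&E_6&E_7&U(2)&U(3)\\ \hline
0&[\pm1/n]&[1/n]&[-n/4]&\ub&[1/2]^2&[2/3]&[1/2]&\ub&[1/3][2/3]
\end{array}$$

\begin{thm}[Nikulin]\label{thm:nik}
Let $L$ and $L'$ be even indefinite lattices of the same signature with $\beta_L\cong\beta_{L'}$. If $L^*/L$ can be generated by $\operatorname{rk}L-2$ elements, then $L\cong L'$.
\end{thm}

\begin{proof}
For the $\Q/2\Z$-valued discriminant \emph{quadratic} forms $Q,Q'$ in place of the bilinear ones, this is \cite[Corollary 1.13.3]{nikulin}. We recall why $Q\cong Q'$ (compare \cite[Theorem 1.11.3]{nikulin}). Regard both as refinements of one form $\beta$. Then $Q'-Q$ is a homomorphism to $\Z/2\Z$, so it equals $2\beta(\cdot,t)$ for some $t$ with $2t=0$. Thus $Q'(x)=Q(x+t)-Q(t)$. Milgram's formula
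$\sum_x e^{\pi iQ(x)}=|L^*/L|^{1/2}e^{\pi i\operatorname{sign}(L)/4}$,
applied to both lattices, gives $Q(t)=0$. Hence $x\mapsto x+2\beta(x,t)\,t$ is an involution, and it pulls $Q$ back to $Q'$.
\end{proof}

\subsection{Example: star-shaped lattices}\label{sec:star}

\begin{defn}
Take mutually orthogonal lattices $R_j\cong A_{r_j-1}$, each based by a chain of roots $E_{j,1},\dots,E_{j,r_j-1}$, and put $R=\bigoplus R_j$. Adjoin a vector $h$ with $h^2=k$, with $h\cdot E_{j,i}=1$ for one index $i=i_j$ in each chain, and with $h\cdot E_{j,i}=0$ otherwise. We call the result $M_k(r_1,r_2,\dots)$, and attach $i_j$ to $r_j$ as a subscript when $i_j\ne1$.
\end{defn}

This is the lattice $M_{\vec p,\vec\iota,k}$ of \cite{belcastro}, with $p_j=r_j-1$. In particular $T_{p,q,r}=M_{-2}(p,q,r)$. Reversing a chain replaces $i_j$ by $r_j-i_j$.

Let $\omega_{j,i}$ be the basis of $R_j^*$ dual to the $E_{j,i}$. The group $R_j^*/R_j$ is cyclic of order $r_j$, and
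$$\omega_{j,i}\equiv i\,\omega_{j,1}\pmod{R_j},\qquad \omega_{j,i}^2=-i(r_j-i)/r_j.$$
The vector $H=h-\sum_j\omega_{j,i_j}$ is orthogonal to $R$. Therefore
\begin{equation}\label{eq:star}
H^2=k+\sum_j\frac{i_j(r_j-i_j)}{r_j},\qquad |\det M_k(r_1,r_2,\dots)|=|H^2|\prod_jr_j.
\end{equation}
Suppose that $H^2=N/N'>0$, in lowest terms. If $p\nmid r_j$, then $R_j$ is unimodular over $\Z_p$ and splits off. When this holds for every $j$, only $\Z_pH$ is left. So
\begin{equation}\label{eq:good}
\text{if $p$ divides no $r_j$, the $p$-part of the discriminant form is that of $[N'/N]$.}
\end{equation}

\section{Calculating $\Pic(S)$ over $\Q$}\label{sec:Q}

\subsection{Locating the singularities}
The first lemma is standard (see \cite{fletcher}). We prove it in the form we need. The stabilizer of a point of $C$ is the group $\mu_r$ of $r$th roots of unity, where $r$ is the gcd of the weights of its nonzero coordinates. We call $r$ the \emph{order} of the corresponding point of $\Sb$.

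\begin{lemma}\label{lem:sing}
{\rm(i)} Only finitely many points $P_j\in\Sb$ have order $r_j>1$. Near $P_j$ the surface is $\C^2/\mu_{r_j}$, where two of the $x_i$ serve as coordinates on $\C^2$ and their weights are opposite units modulo $r_j$. Thus $P_j$ has type $A_{r_j-1}$.

{\rm(ii)} Name the coordinates $x,y,z,w$ and their weights $a,b,c,d$, and suppose $g=\gcd(a,b)>1$. At the points $P_1,\dots,P_n$ of $\Sb$ on the edge $z=w=0$, the local coordinates are $z,w$, and
\begin{equation}\label{eq:edge}
\frac1{r_1}+\dots+\frac1{r_n}=\frac s{ab}.
\end{equation}

{\rm(iii)} The full list of the $r_j$ consists of each weight that does not divide $s$, together with $\lfloor s/\lcm(a,b)\rfloor$ copies of $\gcd(a,b)$ for each pair of weights with $\gcd(a,b)>1$.
\end{lemma}

\begin{proof}
(i) Take a point of $C$ with stabilizer $\mu_r\neq1$ and $x_m\ne0$. Holding $x_m$ constant cuts out a smooth $\mu_r$-invariant slice transverse to the orbit. So $\partial f/\partial x_l\ne0$ at the point for some $l\ne m$, which forces
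\begin{equation}\label{eq:elim}
s\equiv q_l\pmod r.
\end{equation}
The other two variables are coordinates on the slice, and their weights add up to $s-q_l-q_m\equiv0$. If these weights were not units, a nontrivial subgroup would fix an open subset of the threefold $C$. This is impossible, because a point with nontrivial stabilizer has at most two nonzero coordinates. Hence $\mu_r$ acts freely on the punctured slice, and the points $P_j$ are isolated.

(ii) By (i) the edge does not lie in $\Sb$, so $f(x,y,0,0)\neq0$ and $g\mid s$. The degrees of $\partial f/\partial z$ and $\partial f/\partial w$ are then prime to $g$, so both vanish on the edge. It follows that $z,w$ are the local coordinates, and that $f(x,y,0,0)$ has no repeated factor. Each irreducible factor is $x$, $y$ or a binomial $x^{b/g}-\lambda y^{a/g}$, and defines one point, of order $b$, $a$ or $g$ respectively. In every case the factor has degree $ab/r_j$. Adding the degrees gives \eqref{eq:edge}.

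(iii) A vertex of $\PP$ lies on $\Sb$ exactly when its weight does not divide $s$. Multiply \eqref{eq:edge} by $g$. Each point other than a vertex then contributes $1$, and the vertices contribute at most $\frac12+\frac13$ in all.
\end{proof}

Let $R_j\cong A_{r_j-1}$ be spanned by the exceptional curves over $P_j$, and let $R=\bigoplus R_j$. Let $S^\circ$ be the complement of these curves in $S$, which is also the smooth locus of $\Sb$. Its preimage $C^\circ\subset C$ is a principal $\C^*$-bundle over $S^\circ$, with associated line bundle $\mathcal O(1)$. Extend this line bundle to a class $h\in\Pic(S)$, which is unique modulo $R$, and put
$$M=\Z h+R\subset\Pic(S).$$
The next description of $h$ is familiar from the study of K3 surfaces polarized by Weil divisors; see Alt{\i}nok, Brown and Reid \cite{abr}.

\begin{lemma}\label{lem:M}
The lattice $M$ is star-shaped, with chains $R_j$. The index $i_j$ is the inverse modulo $r_j$ of the weight of either local coordinate at $P_j$, and $H^2=s/(q_0q_1q_2q_3)$.
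\end{lemma}

\begin{proof}
Let $z$, of weight $c$, be a local coordinate at $P_j$. The strict transform of the divisor $z=0$ is congruent to $ch$ modulo $R$. Near $P_j$ that divisor is the image of an axis of $\C^2$, so its strict transform meets the chain once, transversally, in an end curve. Call this curve $E_{j,1}$. Then the component of $ch$ in $R_j^*$ is $\omega_{j,1}$ modulo $R_j$, so that of $h$ is $\omega_{j,i_j}$ modulo $R_j$. Changing $h$ by an element of $R$ makes these components exactly $\omega_{j,i_j}$.

The projection $H$ of $h$ orthogonal to $R$ is the pullback of the $\Q$-Cartier class $\mathcal O_{\Sb}(1)$. Its square is the degree $s/(q_0q_1q_2q_3)$ of $\Sb$.
\end{proof}

\subsection{The rank}
The orthogonal complement $V$ of $M$ in $H^2(S,\Q)$ is the primitive part of $H^2(\Sb,\Q)$. Put $\Omega=\sum_i(-1)^iq_ix_i\,dx_0\cdots\widehat{dx_i}\cdots dx_3$, a form of degree $s$.

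\begin{thm}[Griffiths, Steenbrink; see \cite{steenbrink}, {\cite[\S4]{dolgwps}}]\label{thm:res}
The residue map $H^3(\PP\setminus\Sb,\C)\to V_\C$ is an isomorphism. The class $\Res(\Omega/f)$ spans $V^{2,0}$, and the classes $\Res(\varphi\,\Omega/f^2)$, with $\varphi$ a polynomial of degree $s$, span $V^{2,0}\oplus V^{1,1}$.
\end{thm}

What follows is the classical infinitesimal Noether--Lefschetz argument. It was adapted to weighted and toric hypersurfaces by Cox \cite{cox} and by Bruzzo and Grassi \cite{bg}, and it also underlies the rank calculation in \cite{belcastro}.

\begin{lemma}\label{lem:rank}
For generic $f$, the lattice $M$ has finite index in $\Pic(S)$.
\end{lemma}

\begin{proof}
Let $f$ vary in a small ball. Ehresmann's theorem, applied $S^1$-equivariantly to the links $C\cap S^7\subset S^7$, trivializes the family of pairs $(\PP,\Sb)$ topologically and identifies the spaces $V$. For $\gamma\in V$ consider the holomorphic function
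$$\pi_\gamma(f)=\gamma\cdot\Res(\Omega/f).$$
It is the integral of $\Omega/f$ over a fixed cycle, so its derivative in the direction $\varphi$ is $-\gamma\cdot\Res(\varphi\,\Omega/f^2)$. If $\pi_\gamma$ vanishes identically, then $\gamma$ is orthogonal to $V^{2,0}\oplus V^{1,1}$ by Theorem \ref{thm:res}. Being real, it is also orthogonal to $V^{0,2}$, and so $\gamma=0$.

Now $\pi_\gamma(f)=0$ whenever $\gamma$ is algebraic at $f$, and $V$ is countable. Hence the set of $f$ with $V\cap\Pic(S)_\Q\neq0$ has measure zero. The locus where the Picard number jumps is a countable union of algebraic subvarieties, so these subvarieties are proper.
\end{proof}

\section{Calculating $\Pic(S)$ over $\Z$}\label{sec:Z}

Milnor \cite[Theorem 5.2]{milnor} proved that the link of a hypersurface singularity in $\C^{n+1}$ is $(n-2)$-connected. The positive reals in $\C^*$ retract $C$ onto its link, and here $n=3$. So $C$ is simply connected. This fact replaces all of the index calculations.

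\begin{lemma}\label{lem:prim}
The group $H^2(S,\Z)/M$ is torsion-free.
\end{lemma}

\begin{proof}
Consider the maps
$$H^2(S,\Z)\longrightarrow H^2(S^\circ,\Z)\longrightarrow H^2(C^\circ,\Z).$$
The first has kernel $R$, since by duality $H^2(S,S^\circ;\Z)$ is the second homology of the exceptional locus. By the Gysin sequence, the kernel of the second is generated by the Chern class of the $\C^*$-bundle, which is the image of $\pm h$. So the composite has kernel $M$.

We obtain $C^\circ$ from the manifold $C$ by deleting finitely many orbits, each of real codimension $4$. Thus $C^\circ$ is simply connected, and $H^2(C^\circ,\Z)$ is torsion-free by the universal coefficient theorem.
\end{proof}

\begin{rmk}
The relation between the first homology of a Seifert bundle and the primitivity of its Chern class is well known in Sasakian geometry; see Koll\'ar \cite{kollar} and Mu\~noz \cite{munoz}. Cuadros \cite{cuadros} uses Seifert bundles over Reid's surfaces to study the resulting five-manifolds. Lemma \ref{lem:prim} uses the same relation to pass from the total space to the surface.
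\end{rmk}

\begin{thm}\label{thm:pic}
For the generic member of each of the 95 families, $h$ and the exceptional curves form a basis of $\Pic(S)$. Thus $\Pic(S)$ is the star-shaped lattice with the $r_j$ of Lemma \ref{lem:sing}, the $i_j$ of Lemma \ref{lem:M}, and
$$\rho=1+\sum_j(r_j-1),\qquad k=\frac{s}{q_0q_1q_2q_3}-\sum_j\frac{i_j(r_j-i_j)}{r_j}.$$
\end{thm}

\begin{proof}
The group $\Pic(S)/M$ is finite by Lemma \ref{lem:rank} and torsion-free by Lemma \ref{lem:prim}. Now apply Lemma \ref{lem:M} and \eqref{eq:star}.
\end{proof}

\section{Reading the Discriminant Form from the Weights}\label{sec:form}

Theorem \ref{thm:pic} determines the lattices. To recognize them as sums of standard ones, we need their discriminant forms.

\subsection{The formula}

\begin{defn}
Let $K_{r_1,\dots,r_n}$ be the lattice $\{t\in\Z^n:\sum t_j=0\}$ with the quadratic form $\sum r_jt_j^2$. Its determinant is $(\prod r_j)(\sum1/r_j)$.
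\end{defn}

\begin{thm}\label{thm:form}
Write $H^2=s/(q_0q_1q_2q_3)=N/N'$ in lowest terms, and let $p$ be a prime.

{\rm(i)} If $p$ divides at most one weight, the $p$-part of $\beta_M$ is that of $[N'/N]$.

{\rm(ii)} If $p$ divides two weights $a,b$, let $c,d$ be the other weights and let $r_1,\dots,r_n$ be the orders of the points on the corresponding edge. Then the $p$-part of $\beta_M$ is that of the discriminant form of $K_{r_1,\dots,r_n}(-cd)$.
\end{thm}

\begin{proof}
(i) If $p$ divides no $r_j$, use \eqref{eq:good}. Otherwise it divides just one, the order $q_m$ of a vertex, and $p\nmid s$ by \eqref{eq:elim}. Then $N$ and $H^2\prod r_j$ are both prime to $p$, so both $p$-parts vanish.

(ii) We work over $\Z_p$, where $c$ and $d$ are units. The chains that do not lie over the edge are unimodular, and we split them off. Number the remaining chains so that $ci_j\equiv1\pmod{r_j}$, and write $\varepsilon_j=\omega_{j,1}$, so that $\varepsilon_j^2=1/r_j-1$. Multiplying the central vector by $c$, we see that the remaining lattice $M'$ is spanned by $R_1,\dots,R_n$ and
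$$h'=cH+\varepsilon_1+\dots+\varepsilon_n.$$
Put $\eta=H/(cH^2)$ and $\gamma_j=\varepsilon_j-\eta/r_j$. Then $\eta\cdot h'=1$ and $\gamma_j\cdot h'=-1$, so these vectors lie in $M'^*$. Any element of $M'^*$ becomes a multiple of $\eta$ after we subtract suitable multiples of the $\gamma_j$ and elements of the $R_j$. Moreover $\eta\equiv-r_1\gamma_1$ modulo $R_1$. Hence the $\gamma_j$ generate $M'^*/M'$.

Let $\sigma=\sum_{j\le n}1/r_j$. By \eqref{eq:edge} we have $H^2=\sigma/(cd)$, and by Lemma \ref{lem:sing} we have $-d/c\equiv1\pmod{r_j}$. Therefore
\begin{equation}\label{eq:gram}
\gamma_i\cdot\gamma_j\equiv\frac{\delta_{ij}}{r_j}+\frac dc\cdot\frac1{r_ir_j\sigma}
\equiv-\frac dc\left(\frac{\delta_{ij}}{r_j}-\frac1{r_ir_j\sigma}\right)\pmod{\Z_p}.
\end{equation}

On the other hand, the dual of $K=K_{r_1,\dots,r_n}$ is generated by the coordinate functions $t_j$. The function $t_j$ is represented by the projection of $e_j/r_j$ orthogonal to $\sum_i e_i/r_i$, where $e_i$ is the standard basis. The latter vector has square $\sigma$, so $t_i\cdot t_j$ is the expression in parentheses in \eqref{eq:gram}. Thus the discriminant forms of $M'$ and of $K(-c/d)\cong K(-cd)$ have generating sets with the same Gram matrix. Both forms are nondegenerate, so each is the quotient of $\Z_p^n$ by the radical of that matrix.
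\end{proof}

\subsection{Evaluating an edge}\label{sec:eval}
The $p$-part in Theorem \ref{thm:form}(ii) is read off as follows.

\smallskip
(a) If $n=1$, it is zero. If $n=2$, then $K=\la{r_1+r_2}$, and it is $[m/p^e]$, where $-cd(r_1+r_2)=p^em$ and $p\nmid m$.

\smallskip
(b) Suppose that $n\ge3$, that $r_j=pm_j$, and that $\delta=(\prod m_j)(\sum1/m_j)$ is prime to $p$. Then $K$ is $p$ times a form that is unimodular over $\Z_p$, of rank $n-1$ and determinant $\delta$. For odd $p$ we obtain
$$[1/p]^{n-2}\,[(-cd)^{n-1}\delta/p].$$
For $p=2$, the generators $e_i-e_j$ have squares $m_i+m_j$ in the unimodular form. So we obtain $\ub^{(n-1)/2}$ if all the $m_j$ are odd, and $[1/2]^{n-1}$ otherwise.

\smallskip
(c) Only eight edges in the 95 families are not covered by (a) and (b). For number 4, the lattice $K_{4,4,4}$ has matrix $4\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, which gives $\vb$. In the other seven cases, the vector shown below is orthogonal to the sublattice $t_n=0$. Its last entry is prime to $p$, so it splits $K$ over $\Z_p$, and the summands are evaluated as in (a) and (b).
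$$\begin{array}{r|c|c|l|l|l|l}
\text{No.}&p&cd&r_1,\dots,r_n&\text{vector}&K\text{ over }\Z_p&p\text{-part}\\ \hline
18&3&2&3,3,3&(1,1,-2)&\la6\perp\la{18}&[2/3][2/9]\\
53&3&20&3,3,3&(1,1,-2)&\la6\perp\la{18}&[2/3][2/9]\\
19&2&3&2,2,2,2&(1,1,1,-3)&K_{2,2,2}\perp\la{24}&\ub[7/8]\\
69&2&21&2,2,2,2&(1,1,1,-3)&K_{2,2,2}\perp\la{24}&\ub[1/8]\\
55&2&35&2,2,2,6&(1,1,1,-3)&K_{2,2,2}\perp\la{60}&\ub[3/4]\\
23&2&15&2,2,2,2,2,2&(1,1,1,1,1,-5)&K_{2,2,2,2,2}\perp\la{60}&\ub^2[3/4]\\
62&2&15&4,8,4&(2,1,-3)&\la{12}\perp\la{60}&[3/4]^2
\end{array}$$

The first two examples below are among those worked out with fibrations in \cite{belcastro}.

\begin{ex}
Number 65 has weights $(3,5,11,14)$ and $s=33$. The orders are $5$ and $14$, so $\rho=18$. The weights are pairwise coprime and $H^2=1/70$, so $\beta_M=0$. Hence $\Pic(S)\cong E_8^2\perp U$.
\end{ex}

\begin{ex}
Number 26 has weights $(2,4,5,9)$ and $s=20$. There are five points of order $2$ on an edge and one vertex of order $9$, so $\rho=14$. Since $H^2=1/18$, no odd prime contributes. Rule (b), with $\delta=5$, gives $\beta_M=\ub^2$. Hence $\Pic(S)\cong D_8\perp D_4\perp U$.
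\end{ex}

\begin{ex}
Number 29 has weights $(4,5,6,15)$, with $s=30$ and $H^2=1/60$. The edge with weights $4,6$ has orders $2,2,4$ and gives $[1/2]^2$. The edge with weights $6,15$ has a single point, of order $3$, and gives nothing. The edge with weights $5,15$ has orders $5,5$; as $-24\cdot10=5\cdot(-48)$, it gives $[2/5]$. So $\rho=16$ and $\beta_M=[1/2]^2[2/5]$.
\end{ex}

\section{The 95 Lattices and Their Mirrors}\label{sec:table}

\begin{defn}
A \emph{mirror lattice} for a family is a lattice $\check M$ such that, for the generic member, the orthogonal complement of $\Pic(S)$ in $H^2(S,\Z)$ is isometric to $\check M\perp U$. A \emph{mirror family} is one whose generic Picard lattice is a mirror lattice.
\end{defn}

Table \ref{tab} is sorted by $\rho$. In a list of orders, exponents denote repetition. In the column of the $r_j$, parentheses enclose the points of any edge with $n\geq2$. Signs $\perp$ are omitted. A line whose last four entries are blank shares them with the line above, and a dash in the last column means that no mirror family is on Reid's list. We abbreviate
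$$B=M_2(2)=\begin{pmatrix}2&1\\1&-2\end{pmatrix},\qquad B'=\begin{pmatrix}0&3\\3&-2\end{pmatrix}.$$

\begin{thm}\label{thm:table}
For each of the 95 families, Table \ref{tab} gives the Picard lattice of the generic member, a mirror lattice, and all mirror families on Reid's list.
\end{thm}

\begin{proof}
The orders $r_j$ come from Lemma \ref{lem:sing}(iii), the rank from Theorem \ref{thm:pic}, and $\beta_M$ from Theorem \ref{thm:form} and Section \ref{sec:eval}.

\emph{Step 1: Picard lattices.} For numbers
$$1,\ 3,\ 4,\ 5,\ 7,\ 8,\ 9,\ 18,\ 19,\ 21,\ 33,\ 37,\ 53,\ 58,\ 63,\ 66,\ 74,\ 87,\ 89,\ 94,\ 95$$
the entry is the star-shaped lattice of Theorem \ref{thm:pic} itself. Here $i_j\equiv\pm1$ automatically unless $r_j$ is $5$ or $7$. By Lemma \ref{lem:sing}(ii) and \eqref{eq:elim}, the local weights modulo $5$ are $\pm1$ for numbers 9, 53, 58, 74, 87 and $\pm2$ for numbers 89, 94, 95. Modulo $7$ they are $\pm2$ for numbers 74, 95 and $\pm3$ for number 94. Their inverses are the subscripts shown. These lines of the table also tell us the forms of $B$ and of the lattices $T_{p,q,r}$.

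Every other entry in the column is an even indefinite lattice of signature $(1,\rho-1)$. Adding up the forms of its summands, with Section \ref{sec:rec}, gives the listed $\beta_M$, whose group has at most $\rho-2$ generators. By Theorem \ref{thm:nik} the entry is $\Pic(S)$.

\emph{Step 2: mirror lattices.} As $H^2(S,\Z)$ is unimodular, the complement of $\Pic(S)$ has signature $(2,20-\rho)$ and form $-\beta_M$. A lattice $\check M\perp U$ always satisfies the condition on generators in Theorem \ref{thm:nik}. So an even lattice $\check M$ is a mirror lattice if and only if it has signature $(1,19-\rho)$ and form $-\beta_M$. The listed lattices meet these conditions. Only four of them involve forms not already found. By \eqref{eq:star} and \eqref{eq:good}, the lattices $M_2(3)$, $M_2(2,3)$ and $M_0(3,4)$ have forms $[3/8]$, $[6/19]$ and $[12/17]$. Inverting the matrix $B'$ gives $[2/9]$.

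\emph{Step 3: mirror families.} By Step 2, two families are mirror exactly when their ranks add up to $20$ and their forms are opposite. Compare the block of rank $\rho$ with the block of rank $20-\rho$. The pairs in the last column have opposite forms. Among the other pairs, only numbers 8 and 41 have isomorphic discriminant groups. Both have $3$-part $[2/3]$, which is not isomorphic to its negative.
\end{proof}

\begin{rmk}
The Picard lattices are exactly those of \cite[Table 3]{belcastro}; we refer to the arXiv version. The second names given there for numbers 52 and 67 follow from Theorem \ref{thm:nik} in the same way. Where that table specifies a mirror only by a quadratic form, we have exhibited a lattice (representatives of several of these forms also appear in \cite{mase}). The mirror columns there need the following corrections.
\begin{itemize}
\item Numbers 19 and 69 are mirror to each other. Both are marked there as having no mirror on the list.
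\item The mirror of number 1 is 52, and the mirrors of number 5 are 56 and 73. The roles of 1 and 5 are interchanged there.
\item Number 88 has mirror 25, as the line for number 25 already indicates.
\item For number 85 the summand $\la{14}$ should be $\la{-14}$. For number 55 the quadratic form should be that of $A_3\perp U(2)$, which is $w^5_{2,2}\perp u$ in the notation of \cite{belcastro}.
\end{itemize}
\end{rmk}

\begingroup
\scriptsize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|r|r|L|L|L|L|L|L|l|}
\caption{Picard lattices and mirrors, by rank}\label{tab}\\
\hline
$\rho$&No.&\text{Weights}&r_j&H^2&\beta_M&\Pic(S)&\text{Mirror lattice}&Mirror family\\ \hline
\endfirsthead
\hline
$\rho$&No.&\text{Weights}&r_j&H^2&\beta_M&\Pic(S)&\text{Mirror lattice}&Mirror family\\ \hline
\endhead
\hline
\endfoot
1&1&1,1,1,1&\text{none}&4&[1/4]&\la4&E_8^2\la{-4}U&52\\
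&5&1,1,1,3&\text{none}&2&[1/2]&\la2&E_8^2A_1U&56, 73\\ \hline
2&10&1,1,4,6&2&1/2&0&U&E_8^2U&46, 65, 80\\
&21&1,1,1,2&2&5/2&[2/5]&B&E_8T_{2,5,5}&30, 86\\ \hline
3&7&1,1,2,4&(2^2)&1&[3/4]&M_0(2^2)&E_8D_7U&64\\
&42&1,1,3,5&3&2/3&[1/2]&A_1U&E_8E_7U&68, 83, 92\\ \hline
4&3&1,1,2,2&(2^3)&3/2&\ub[2/3]&M_0(2^3)&E_8D_4A_2U&--\\
&25&1,1,3,4&4&3/4&[1/3]&A_2U&E_8E_6U&43, 48, 88\\
&66&1,1,2,3&2,3&7/6&[6/7]&M_0(2,3)&E_8A_6U&35\\ \hline
6&6&1,2,2,5&(2^5)&1/2&\ub^2&D_4U(2)&D_8D_4U&26, 34, 76\\
&12&1,2,6,9&(2^3),3&1/6&\ub&D_4U&E_8D_4U&27, 49\\ \hline
7&8&1,2,3,6&(2^2),(3^2)&1/3&[1/4][2/3]&M_{-2}(2^2,3^2)&E_8A_2\la{-4}U&--\\
&19&1,2,2,3&(2^4),3&2/3&\ub[7/8]&M_{-2}(2^4,3)&D_4A_7U&69\\
&40&1,2,4,7&(2^3,4)&1/4&[1/2]^3&D_4A_1U&E_7D_4U&81\\
&44&1,2,5,8&(2^2),5&1/5&[3/4]&D_5U&E_8A_3U&--\\ \hline
8&13&1,3,8,12&(3^2),4&1/12&[2/3]&E_6U&E_8A_2U&20, 59\\*
&72&1,2,5,7&2,7&3/14&&&&\\
&18&1,2,3,3&(3^3),2&1/2&[2/3][2/9]&M_{-2}(2,3^3)&A_8A_2U&--\\
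&24&1,2,4,5&(2^3),5&3/10&\ub[1/3]&D_4A_2U&E_6D_4U&11\\
&63&1,2,3,4&(2^2,4),3&5/12&[1/2]^2[2/5]&M_{-2}(2^2,3,4)&T_{2,5,5}A_1^2&--\\
&89&1,2,3,5&2,3,5&11/30&[8/11]&M_{-2}(2,3,5_2)&A_{10}U&--\\ \hline
9&37&1,3,4,8&(4^2),3&1/6&[5/8]&T_{3,4,4}&T_{2,5,6}&58\\
&39&1,3,5,9&(3^2),5&2/15&[1/2][2/3]&E_6A_1U&E_7A_2U&60\\
&50&1,4,10,15&(2,4),5&1/20&[1/2]&E_7U&E_8A_1U&38, 77\\*
&82&1,3,7,11&3,7&2/21&&&&\\ \hline
10&4&1,3,4,4&(4^3)&1/4&\vb&T_{4,4,4}&T_{4,4,4}&4\\
&9&1,4,5,10&(5^2),2&1/10&[2/5]&T_{2,5,5}&T_{2,5,5}&9, 71\\*
&71&1,3,4,7&4,7&5/28&&&&\\
&14&1,6,14,21&2,3,7&1/42&0&E_8U&E_8U&14, 28, 45, 51\\*
&28&1,3,7,10&10&1/10&&&&\\*
&45&1,4,9,14&2,9&1/18&&&&\\*
&51&1,5,12,18&5,6&1/30&&&&\\
&22&1,3,5,6&(3^2,6)&1/6&[1/3][2/3]&E_6A_2U&E_6A_2U&22\\
&32&2,2,3,7&(2^7),3&1/6&\ub^3&D_4^2U(2)&D_4^2U(2)&32\\
&78&1,4,6,11&(2,4,6)&1/12&[1/2]^2&E_7A_1U&E_7A_1U&78\\
&87&1,3,4,5&3,4,5&13/60&[8/13]&T_{3,4,5}&T_{3,4,5}&87\\ \hline
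11&23&2,2,3,5&(2^6),5&1/5&\ub^2[3/4]&D_5D_4U(2)&D_4A_3U(2)&--\\
&38&1,6,8,15&(2,8),3&1/24&[1/2]&E_8A_1U&E_7U&50, 82\\*
&77&1,5,7,13&5,7&2/35&&&&\\
&58&1,4,5,6&(2,6),5&2/15&[3/8]&T_{2,5,6}&T_{3,4,4}&37\\
&60&1,4,6,7&(2,4),7&3/28&[1/2][1/3]&E_7A_2U&E_6A_1U&39\\ \hline
12&2&2,3,3,4&(2^3),(3^4)&1/6&\ub[1/3]^3&E_6D_4U(3)&D_4A_2U(3)&--\\
&11&2,3,10,15&(2^3),(3^2),5&1/30&\ub[2/3]&E_6D_4U&D_4A_2U&24\\
&20&1,6,8,9&(3,9),2&1/18&[1/3]&E_8A_2U&E_6U&13, 72\\*
&59&1,5,7,8&5,8&3/40&&&&\\
&33&2,3,4,9&(2^4,4),(3^2)&1/12&[1/2]^4[2/3]&M_{-4}(2^4,3^2,4)&A_2A_1^4U&--\\ \hline
13&36&2,3,5,10&(2^2),(5^2),3&1/15&[1/4][2/5]&T_{2,5,5}A_3&D_5B&--\\
&41&2,3,7,12&(2^2),(3^2),7&1/21&[3/4][2/3]&E_6D_5U&A_3A_2U&--\\
&69&2,3,4,7&(2^4),3,7&2/21&\ub[1/8]&D_4A_7U&M_{-2}(2^4,3)&19\\
&75&2,4,5,11&(2^5,4),5&1/20&[1/2]^5&E_7A_1^4U&A_1^5U&--\\
&81&2,3,8,13&(2^3,8),3&1/24&[1/2]^3&E_8A_1^3U&D_4A_1U&40\\
&85&2,3,4,5&(2^3,4),3,5&7/60&[1/2]^3[1/7]&D_4A_6A_1U&D_4\la{-14}U&--\\ \hline
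14&15&3,3,4,5&(3^5),4&1/12&[1/3]^3[2/3]&E_6A_2^3U&A_2^2U(3)&--\\
&17&2,3,5,5&(5^3),2&1/10&[1/5][2/5]&T_{2,5,5}A_4&A_4B&--\\
&26&2,4,5,9&(2^5),9&1/18&\ub^2&D_8D_4U&D_4U(2)&6\\*
&34&2,6,7,15&(2^5),3,7&1/42&&&&\\*
&76&2,5,6,13&(2^4,6),5&1/30&&&&\\
&27&2,3,8,11&(2^3),11&1/22&\ub&E_8D_4U&D_4U&12\\*
&49&2,5,14,21&(2^3),5,7&1/70&&&&\\
&67&2,3,7,9&(3^2,9),2&1/18&[1/3]^2&E_6^2U&A_2^2U&--\\
&70&2,3,5,8&(2^2,8),5&3/40&[1/2]^2[1/3]&E_8A_2A_1^2U&A_5\la2&--\\
&95&2,3,5,7&2,3,5,7&17/210&[6/17]&M_{-4}(2,3,5_2,7_3)&M_0(3,4)&--\\ \hline
15&31&3,4,5,12&(3^2),(4^2),5&1/30&[1/8][2/3]&E_6A_7U&A_2\la{-8}U&--\\
&47&3,4,14,21&(2,4),(3^2),7&1/84&[1/2][2/3]&E_7E_6U&A_2A_1U&--\\
&53&3,4,5,6&(2,4),(3^3),5&1/20&[1/2][2/3][2/9]&M_{-4}(2,3^3,4,5)&A_2\la{-18}U&--\\
&55&2,5,6,7&(2^3,6),7&1/21&\ub[3/4]&D_9D_4U&A_3U(2)&--\\
&79&2,5,9,16&(2^2),5,9&1/45&[3/4]&E_8D_5U&A_3U&--\\ \hline
16&16&3,6,7,8&(3^4),2,7&1/42&[1/3]^3&E_8A_2^3U&A_2U(3)&--\\*
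&54&3,5,6,7&(3^3,6),5&1/30&&&&\\
&29&4,5,6,15&(2^2,4),(5^2),3&1/60&[1/2]^2[2/5]&T_{2,5,5}D_6&A_1^2B&--\\
&35&3,4,7,14&(7^2),2,3&1/42&[1/7]&E_8A_6U&M_0(2,3)&66\\
&43&3,4,11,18&(3^2),2,11&1/66&[2/3]&E_8E_6U&A_2U&25\\*
&48&3,5,16,24&(3^2),5,8&1/120&&&&\\*
&88&2,5,9,11&2,5,11&3/110&&&&\\
&62&3,4,5,8&(4^2,8),3&1/24&[3/4]^2&D_9D_5U&A_3\la4&--\\
&93&3,4,10,17&(2,4,10),3&1/60&[1/2]^2&E_8D_6U&A_1^2U&--\\
&94&3,4,5,7&3,4,5,7&19/420&[2/19]&M_{-4}(3,4,5_2,7_2)&M_2(2,3)&--\\ \hline
17&57&4,5,6,9&(2^2),(3,9),5&1/45&[3/4][1/3]&E_8D_5A_2U&\la{-12}U&--\\
&64&3,4,7,10&(2,10),7&1/35&[1/4]&E_8D_7U&M_0(2^2)&7\\
&68&3,4,10,13&(2,4),13&1/52&[1/2]&E_8E_7U&A_1U&42\\*
&83&4,5,18,27&(2,4),5,9&1/180&&&&\\*
&92&3,5,11,19&3,5,11&2/165&&&&\\
&74&4,5,7,16&(4^2),5,7&1/70&[5/8]&M_{-4}(4^2,5,7_3)&M_2(3)&--\\
&90&4,6,7,17&(2^2,4,6),7&1/84&[1/2]^3&E_8D_6A_1U&A_1U(2)&--\\ \hline
18&30&5,7,8,20&(5^2),4,7&1/140&[2/5]&E_8T_{2,5,5}&B&21\\*
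&86&4,5,7,9&4,7,9&5/252&&&&\\
&46&5,6,22,33&2,3,5,11&1/330&0&E_8^2U&U&10\\*
&65&3,5,11,14&5,14&1/70&&&&\\*
&80&4,5,13,22&2,5,13&1/130&&&&\\
&61&4,6,7,11&(2^2,6),11&1/66&\ub&E_8D_8U&U(2)&--\\
&84&5,6,7,9&(3,6),5,7&1/70&[1/9]&E_8A_8U&B'&--\\
&91&5,6,8,19&(2,6,8),5&1/120&[1/2]^2&E_8E_7A_1U&A_1\la2&--\\ \hline
19&52&7,8,9,12&(4,8),3,7&1/168&[3/4]&E_8D_9U&\la4&1\\
&56&5,6,8,11&(2,8),11&1/88&[1/2]&E_8^2A_1U&\la2&5\\*
&73&7,8,10,25&(2,8),5,7&1/280&&&&\\
\end{longtable}
\endgroup

\end{document}
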